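\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The bounded distance problem for non-positively curved groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago proved that two periodic geodesic metrics on a free Abelian group differ by a bounded amount as soon as their ratio tends to one, and Krat proved the same for hyperbolic groups. We show that this fails for the direct product of a hyperbolic group with $\mathbb{Z}$, both for word metrics and for smooth Riemannian metrics. This answers the Burago--Margulis question negatively for CAT(0) groups and for semihyperbolic groups. The difference in our example is logarithmic, and we prove that it is always $O(\log^2 n)$ on central extensions of hyperbolic groups. In contrast, for every $d\geq2$ we construct a cocompactly cubulated group with two asymptotic word metrics whose difference has order $n^{1-1/d}$.
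\end{abstract}

\maketitle

\section*{Introduction}

A proper and cocompact isometric action of a group $G$ on a proper geodesic metric space induces a length function $\ell(g):=d(x_0,g.x_0)$ on $G$. The basic examples are word length functions and, for the fundamental group of a closed Riemannian manifold, the lengths of shortest based loops. Two such functions are called \emph{asymptotic} if their ratio tends to $1$ at infinity. Burago's bounded distance theorem \cite{Burago} (see also \cite{LOZ}) implies that asymptotic length functions of this kind on $\mathbb{Z}^m$ differ by a bounded amount. Krat \cite{Krat} obtained the same conclusion for hyperbolic groups, and Abels and Margulis \cite{AM} proved a version for reductive Lie groups. The following question goes back to Burago and Margulis (see the problem session in \cite{OWR}).

\begin{question*}
Let $\ell_1$ and $\ell_2$ be asymptotic length functions on a group $G$, both induced by proper cocompact actions on geodesic spaces. Is $\ell_1-\ell_2$ bounded?
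\end{question*}

Without a restriction on $G$ the answer is negative. Breuillard \cite{Breuillard} found two asymptotic word metrics on the product of the discrete Heisenberg group with $\mathbb{Z}$ whose difference is unbounded; it has order $\sqrt n$ (see also \cite{BLD}). On the other hand, the positive result for hyperbolic groups was extended to toral relatively hyperbolic groups by Fujiwara \cite{Fujiwara} and to relatively hyperbolic groups by Nguyen and Wang \cite{NW}, who asked for which further classes it holds.

The natural class containing both the Abelian and the hyperbolic groups is that of semihyperbolic groups \cite{AB}, which includes all CAT(0) groups. Breuillard's example depends on a distorted central element, and semihyperbolic groups have none. To our knowledge, the question has remained open for this class, and even for products of a hyperbolic group with an Abelian one. We show that the answer is negative already for a cocompact lattice in the isometry group of $\mathbb{H}^3\times\mathbb{R}$. In the statements below, $z$ denotes the generator of the factor $\mathbb{Z}$.

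\begin{theorem*}[see Theorem \ref{HyperbolicExample}]
There exists a closed hyperbolic $3$-manifold $N$ such that $G=\pi_1(N)\times\mathbb{Z}$ has finite symmetric generating sets $S\subseteq T$ with
\[
0\leq\ell_S(g)-\ell_T(g)\leq C\log(\ell_T(g)+2)
\quad\text{and}\quad
\ell_S(z^n)-\ell_T(z^n)\geq C^{-1}\log n-C
\]
for some $C>0$ and all $g\in G$, $n\geq1$. The same inequalities hold for the length functions of two smooth Riemannian metrics on $N\times S^1$.
\end{theorem*}

This is close to the worst behavior that such groups can exhibit. The next theorem is a substitute for the bounded distance theorem. It only requires that the stable lengths $\tau_\ell(g):=\lim_k k^{-1}\ell(g^k)$ agree, which is automatic for asymptotic length functions.

\begin{theorem*}[see Theorem \ref{UpperBound}]
Let $G$ be a central extension of a hyperbolic group by $\mathbb{Z}^m$, and let $\ell_1,\ell_2$ be proper coarsely geodesic length functions on $G$ with $\tau_{\ell_1}=\tau_{\ell_2}$. Then there exists $C>0$ with
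\[
|\ell_1(g)-\ell_2(g)|\leq C\log^2(\ell_1(g)+2)\qquad\text{for all }g\in G.
\]
\end{theorem*}

We do not know whether the square can be removed. For general CAT(0) groups, there is not even a common exponent smaller than $1$.

\begin{theorem*}[see Theorem \ref{CubicalExample}]
For every $d\geq2$, there exists a finite non-positively curved cube complex whose fundamental group $G=H_d\times\mathbb{Z}$ has finite symmetric generating sets $S\subseteq T$ with
\[
0\leq\ell_S(g)-\ell_T(g)\leq C\ell_T(g)^{1-1/d}
\quad\text{and}\quad
\ell_S(z^n)-\ell_T(z^n)\geq C^{-1}n^{1-1/d}
\]
for some $C>0$ and all $g\in G$, $n\geq1$.
\end{theorem*}

As in Breuillard's example, we obtain $S$ by twisting $z$ with elements of the other factor. The new point is that these elements need not be central. What matters is the number of letters that have to be inserted into a long \emph{positive} word in them to make it trivial, and this number can be unbounded and sublinear in non-positively curved groups. The proof of the upper bound follows Burago's scheme of comparing $\ell(g^2)$ with $2\ell(g)$. We replace his topological splitting lemma by a subdivision of bigons, combined with the rounding method of Beck and Fiala \cite{BF}.\\

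\noindent\emph{Structure.} Section \ref{Preliminaries} fixes notation and collects the facts on length functions and hyperbolic groups that we need. In Section \ref{Products}, we introduce closing functions and convert them into pairs of word metrics and of Riemannian metrics. Section \ref{Extensions} contains the proof of the upper bound. In Section \ref{Examples}, we compute closing functions for fibered hyperbolic $3$-manifolds and for a sequence of cube complexes, which yields the two remaining theorems.

\section{Preliminaries}\label{Preliminaries}

\subsection{General notation}

The identity of a group is denoted by $e$. Generating sets are finite and symmetric, and $\ell_S$ is the word length function of a generating set $S$. For non-negative functions $f_1,f_2$ on the positive integers, $f_1\asymp f_2$ means that $C^{-1}f_2\leq f_1\leq Cf_2$ for some $C>0$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

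\subsection{Coarsely geodesic length functions}

A \emph{length function} on a group $G$ is a map $\ell:G\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. It is \emph{proper} if all its sublevel sets are finite.

\begin{definition}
A length function $\ell$ is \emph{coarsely geodesic} if there exists $C>0$ such that every $g\in G$ admits a sequence $e=g_0,g_1,\dots,g_n=g$ with
\[
n\leq\ell(g)+C\qquad\text{and}\qquad\ell(g_i^{-1}g_j)\leq j-i+C\quad\text{for all }i\leq j.
\]
We call such a sequence a \emph{chain} for $g$.
\end{definition}

The length function of a proper cocompact action on a proper geodesic space is proper and coarsely geodesic: one obtains a chain by approximating points at unit spacing on a geodesic by orbit points. Any two proper coarsely geodesic length functions satisfy $\ell_1\leq C(\ell_2+1)$, because the steps of the chains for $\ell_2$ lie in a finite set.

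By subadditivity, the \emph{stable length} $\tau_\ell(g)=\lim_k k^{-1}\ell(g^k)$ exists and is at most $\ell(g)$. Asymptotic length functions have the same stable lengths.

\subsection{Hyperbolic groups}\label{Hyperbolic}

Let $H$ be a hyperbolic group, equipped with the metric $d$ of a Cayley graph. We write $(x|y)_w:=\frac12(d(x,w)+d(y,w)-d(x,y))$ and omit the base point if $w=e$. Fix $\delta\geq0$ such that
\begin{equation}\label{FourPoint}
(x|y)_w\geq\min\{(x|v)_w,(v|y)_w\}-\delta
\end{equation}
for all $x,y,v,w\in H$. We use the following standard facts, in which $C$ depends only on the Cayley graph; see \cite[Chapter III.H.1]{BH}.

\begin{enumerate}
\item[(H1)] Every geodesic joining the endpoints of an edge path of length $n$ lies in the $C\log(n+2)$-neighborhood of that path.
\item[(H2)] For every geodesic triangle, some element of $H$ lies within distance $C$ of all three sides.
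\item[(H3)] The distance from $w$ to a geodesic between $x$ and $y$ is at most $(x|y)_w+C$.
\end{enumerate}

Call $h\in H$ \emph{$A$-straight} if, for every $k\geq1$, the element $h^k$ lies within distance $A$ of a geodesic from $e$ to $h^{2k}$. Positive powers of an $A$-straight element are $A$-straight. The next lemma is a well-known analog of a theorem of Abels, Margulis and Soifer \cite{AMS}.

\begin{lemma}\label{Straightening}
There exist $A\geq0$ and a finite set $F\subseteq H$ such that for every $h\in H$, some element of $hF$ is $A$-straight.
\end{lemma}

\begin{proof}
If $H$ is virtually cyclic, we may multiply $h$ into a fixed cyclic subgroup of finite index and use the stability of quasi-geodesics.

Otherwise, let $f_1,f_2,f_3$ be powers of three infinite order elements with pairwise disjoint fixed point sets in $\partial H$. There is a bound $A_0$, independent of the exponents, for $(f_i|f_j)$ and $(f_i^{-1}|f_j^{-1})$ with $i\neq j$. Put $A_1:=A_0+\delta$ and $M:=2A_1+3\delta$, and choose the exponents so that $d(e,f_i)>M$. Let $F$ consist of the $f_i$ and the ball of radius $M$.

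If $d(e,h)\leq M$, then $e\in hF$. Assume that $d(e,h)>M$. By \eqref{FourPoint}, each of the inequalities $(h^{-1}|f_i)>A_1$ and $(h|f_i^{-1})>A_1$ holds for at most one $i$. Pick $f=f_i$ for which both fail, and let $(x_j)_{j\geq0}$ be the sequence $e,h,hf,hfh,\dots$. Consecutive terms are more than $M$ apart, and $(x_{j-1}|x_{j+1})_{x_j}\leq A_1$.

We claim that $(x_i|x_{j+1})_{x_j}\leq A_1+\delta$ for $i<j$. If this holds for $j-1$, then $(x_i|x_{j-1})_{x_j}>M-A_1-\delta=A_1+2\delta$, and \eqref{FourPoint} gives the claim for $j$. The same induction in the opposite direction yields $(x_{j+1}|x_k)_{x_j}>A_1+2\delta$ for $k>j$. Another application of \eqref{FourPoint} shows that $(x_i|x_k)_{x_j}\leq A_1+2\delta$ for $i<j<k$. By (H3), $hf$ is $A$-straight with $A$ independent of $h$.
\end{proof}

\section{Length functions on direct products with $\mathbb{Z}$}\label{Products}

\subsection{Closing functions and word metrics}

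Let $H$ be any group with a generating set $U$, and let $P\subseteq H$ be a non-empty finite subset. The set $P$ is not assumed to be symmetric.

\begin{definition}
A \emph{closed word of type $(n,D)$} is a word over the disjoint union $P\sqcup U$ that represents $e$ and has exactly $n$ letters from $P$ and $D$ letters from $U$. The \emph{closing function} of $(H,P)$ is
\[
\nu(n):=\min\{D\mid\text{there is a closed word of type }(n,D)\}.
\]
We also write $\nu^\ast(L):=\max_{0\leq n\leq L}\nu(n)$.
\end{definition}

A change of $U$ alters $\nu$ by at most a constant factor. In this section, we therefore assume that $P\subseteq U$. Put $G:=H\times\langle z\rangle$ with $\langle z\rangle\cong\mathbb{Z}$.

\begin{proposition}\label{WordMetrics}
The generating sets $S:=U\cup Pz\cup(Pz)^{-1}$ and $T:=S\cup\{z,z^{-1}\}$ of $G$ satisfy
\[
\ell_T(z^n)=n,\qquad \ell_S(z^n)=n+\nu(n),\qquad 0\leq\ell_S(g)-\ell_T(g)\leq\nu^\ast(\ell_T(g))
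\]
for all $n\geq0$ and $g\in G$.
\end{proposition}

\begin{proof}
The first identity follows by projecting onto $\langle z\rangle$. Replacing every $P$-letter $p$ in a closed word of type $(n,\nu(n))$ by $pz$ shows that $\ell_S(z^n)\leq n+\nu(n)$.

Conversely, an $S$-word for $z^n$ has $n+k$ letters in $Pz$, $k$ letters in $(Pz)^{-1}$ and $D$ letters in $U$, for some $k,D\geq0$. Project it to $H$. Regard $n$ of the letters of the first kind as $P$-letters and all other letters as $U$-letters. This gives a closed word of type $(n,2k+D)$, so the original word has length at least $n+\nu(n)$.

Finally, since $z$ is central, we may collect the letters $z^{\pm1}$ at the end of a shortest $T$-word for $g$. Thus $g=g'z^k$ with $\ell_S(g')+|k|\leq\ell_T(g)$, and hence $\ell_S(g)\leq\ell_T(g)+\nu(|k|)$.
\end{proof}

\subsection{Riemannian metrics}

The same effect can be produced by smooth metrics. We use thin regions of cheap travel, in the manner of Hedlund's example \cite{Hedlund}.

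\begin{proposition}\label{Riemannian}
Assume that $H=\pi_1(N,x_0)$ for a closed connected orientable manifold $N$ of dimension at least $3$. Then $N\times S^1$ carries two smooth Riemannian metrics whose length functions $\ell_1,\ell_2$ on $G$ satisfy
\[
0\leq\ell_1(g)-\ell_2(g)\leq C\nu^\ast(\ell_2(g))+C,\qquad
\ell_1(z^n)-\ell_2(z^n)\geq c\nu(n)-C
\]
for all $g\in G$ and $n\geq1$.
\end{proposition}

\begin{proof}
\emph{Step 1: The metrics.} Write $P=\{p_1,\dots,p_r\}$ with $r\geq2$, allowing repetitions. Let $B\subseteq N$ be a closed ball around $x_0$. Smale's horseshoe construction gives an isotopy supported in the interior of $B$ whose time-one map has a compact invariant set $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_r$ in that interior, with two properties. Every finite sequence of indices is the itinerary of a point of $\Lambda$, and the images of the $\Lambda_i$ lie in pairwise disjoint closed balls $B_i\subseteq B$.

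Follow this isotopy by a second one which carries each $B_i$ around a loop representing $p_i$ and returns it pointwise to its initial position. This exists by isotopy extension, as $N$ is orientable and the loops can be chosen embedded and disjoint. The combined isotopy is generated by a smooth vector field $X_t$, $t\in S^1=\mathbb{R}/\mathbb{Z}$, which we may assume to vanish on a closed ball $B'$ disjoint from $B$. Let $\widetilde B\subseteq\widetilde N$ be the lift of $B$ at the base point. A lifted trajectory that starts in $\widetilde B$ above $\Lambda$ and has itinerary $i_1,\dots,i_k$ ends in $p_{i_1}\cdots p_{i_k}\widetilde B$.

Let $\Omega\subseteq N\times S^1$ be the compact union of the trajectories of $(X_t,1)$ through $\Lambda\times\{0\}$. Choose a Riemannian metric $|\cdot|$ on $N$ for which $B'$ has a collar isometric to $\partial B'\times[0,W]$, where $W$ exceeds the intrinsic diameter of $\partial B'$ by at least $2$. Let $B''$ be the complement of the collar in $B'$. For $i=1,2$, define
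\[
\|(v,s)\|_i^2:=\psi_i^2s^2+|v-sX_t|^2,\qquad (v,s)\in TN\times\mathbb{R}.
\]
Here $\psi_1:N\times S^1\to[1,2]$ is smooth, equals $1$ exactly on $\Omega$, and equals $2$ on $B'\times S^1$. The smooth function $\psi_2:N\times S^1\to[1,2]$ agrees with $\psi_1$ outside $B''\times S^1$ and equals $1$ on a circle $\{y\}\times S^1$ with $y\in B''$. Clearly $\ell_2\leq\ell_1$ and $\ell_2(z^n)\leq n+C$. In both metrics, the length of a path in $\widetilde N\times\mathbb{R}$ is at least the change of its last coordinate, which we call the height.\\

\emph{Step 2: The length of $z^n$.} A closed word of type $(n,\nu(n))$ has at most $\nu(n)+1$ maximal blocks of $P$-letters. A block of $k$ letters can be followed by a trajectory in $\Omega$ of length $k$. Each $U$-letter and each junction costs a bounded amount. Hence
\begin{equation}\label{RiemannianUpper}
\ell_1(z^n)\leq n+C\nu(n)+C.
\end{equation}

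Conversely, lift a loop of length $n+E$ representing $z^n$, and cut it at the first times at which it reaches the heights $1,\dots,n-1$. The pieces have lengths $1+E_j$ with $E_j\geq0$ and $\sum_jE_j=E$. A path of length $1$ that gains height $1$ is a trajectory above $\Omega$. By the Arzel\`a--Ascoli theorem and cocompactness, there is thus $\varepsilon>0$ such that every piece with $E_j\leq\varepsilon$ runs from $h\widetilde B$ to $hp\widetilde B$ for some $h\in H$, $p\in P$.

Assign to the $j$-th cut point a nearest translate $h_j\widetilde B$ in $\widetilde N$, so that $h_0=h_n=e$. Then $h_{j-1}^{-1}h_j\in P$ if $E_j\leq\varepsilon$. Otherwise, $h_{j-1}^{-1}h_j$ is the product of $p_1$ with at most $C(1+E_j)\leq C(1+\varepsilon^{-1})E_j$ elements of $U$. We obtain a closed word of type $(n,D)$ with $D\leq CE$. Therefore $\ell_1(z^n)\geq n+c\nu(n)$, which proves the second inequality.\\

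\emph{Step 3: Comparison.} Take a shortest loop for $g$ in the second metric, and consider its maximal subarcs in $B'\times S^1$ that meet $B''\times S^1$. Such an arc crosses the collar twice, and there
\[
\|(v,s)\|_2=\sqrt{4s^2+|v|^2}\geq|s|+\tfrac{\sqrt3}{2}|v|.
\]
If its lift changes the height by $\sigma$, its length is hence at least $|\sigma|+W$. Choose $k\in\mathbb{Z}$ with $|k|\leq|\sigma|$ and $|\sigma-k|\leq1$. Replace the arc by one in $\partial B'\times S^1$ with the same endpoints, height change $\sigma-k$ and length at most $W$. This multiplies the homotopy class by $z^{-k}$ and shortens the loop by at least $|k|$.

After all replacements, the loop avoids $B''\times S^1$, so its lengths in the two metrics agree. Thus $\ell_1(gz^{-K})+|K|\leq\ell_2(g)$ for some $K\in\mathbb{Z}$. The first inequality now follows from \eqref{RiemannianUpper}.
\end{proof}

\section{Central extensions of hyperbolic groups}\label{Extensions}

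Throughout this section, $Z\cong\mathbb{Z}^m$ is a central subgroup of a group $G$ such that $H:=G/Z$ is hyperbolic, and $\ell$ is a proper coarsely geodesic length function on $G$. We write $\bar g$ for the image of $g\in G$ in $H$, and $[w]\in\mathbb{R}^m$ for the coordinate vector of $w\in Z$. Constants may depend on these data and on the Cayley graph of $H$.

\subsection{Subdivision of bigons}

The projection of a chain to $H$ need not be a quasi-geodesic, but it has bounded steps. By (H1), for every chain $(g_k)_{k=0}^n$ and all $i\leq j$, each geodesic from $\bar g_i$ to $\bar g_j$ lies within distance $C\log(n+2)$ of $\{\bar g_i,\dots,\bar g_j\}$. We combine this with the following way of cutting a chain.

\begin{lemma}\label{Cutting}
Let $(g_k)_{k=0}^n$ be a chain for $g$, let $0=k_0\leq k_1\leq\dots\leq k_{q+1}=n$ with $q\leq3$, and let $y_1,\dots,y_q\in H$ satisfy $d(\bar g_{k_i},y_i)\leq r$. Then $g=u_0\cdots u_q$, where
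\[
\bar u_0\cdots\bar u_{i-1}=y_i\quad(1\leq i\leq q),\qquad
\ell(u_i)\leq k_{i+1}-k_i+C(r+1)\quad(0\leq i\leq q).
\]
In particular, $\sum_i\ell(u_i)\leq\ell(g)+C(r+1)$.
\end{lemma}

\begin{proof}
Choose lifts $f_i\in G$ of $\bar g_{k_i}^{-1}y_i$ with $\ell(f_i)\leq Cr$, put $f_0=f_{q+1}:=e$, and set $u_i:=(g_{k_i}f_i)^{-1}g_{k_{i+1}}f_{i+1}$.
\end{proof}

A \emph{bigon} is a pair $(u,v)\in G\times G$ with $\bar u=\bar v$. Its \emph{size} is $\ell(u)+\ell(v)$.

\begin{lemma}\label{Subdivision}
There exists $L_0>0$ such that for every bigon $(u,v)$ of size $L>L_0$, there are bigons $(u_1,v_1),\dots,(u_5,v_5)$ of size at most $\frac45L$ with $u=u_1\cdots u_5$, $v=v_1\cdots v_5$ and
\[
\sum_i\ell(u_i)\leq\ell(u)+C\log(L+2),\qquad
\sum_i\ell(v_i)\leq\ell(v)+C\log(L+2).
\]
\end{lemma}

\begin{proof}
Put $r:=\log(L+2)$. By symmetry, we may assume that $\ell(u)\geq\ell(v)$. Divide a chain for $u$ into two halves, and fix a geodesic from $e$ to $\bar u$. Each vertex of this geodesic is within distance $Cr$ of the projection of one of the halves. The first vertex is close to the first half, and the last vertex is close to the second. Hence some vertex $y$ is within distance $Cr+1$ of both. It is also within distance $Cr$ of the projection of a chain for $v$. Lemma \ref{Cutting} yields factorizations
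\[
u=u'wu'',\qquad v=v'v'',\qquad\text{with }\bar u'=\bar v'=y\text{ and }w\in Z.
\]
In each of them, the lengths of the factors add up to at most the length of the product plus $Cr$. Moreover, $\ell(u'),\ell(u'')\leq\frac12\ell(u)+Cr$. The bigons $(u',v')$ and $(u'',v'')$ thus have size at most
\[
\tfrac12\ell(u)+\ell(v)+Cr\leq\tfrac34L+Cr.
\]

Next, divide a chain for $w$ into thirds. Its projection is closed, so the division points span a geodesic triangle in $H$. By (H2) and (H1), some $y'\in H$ is within distance $Cr$ of the projection of each third. Lemma \ref{Cutting} with $y_1=y_2=y_3=y'$ gives $w=w_0w_1w_2w_3$ with $w_1,w_2\in Z$. By centrality, $w=(w_0w_3)w_1w_2$. These three factors lie in $Z$, each has length at most $\frac23\ell(w)+Cr$, and their lengths add up to at most $\ell(w)+Cr$.

The bigons $(u',v')$, $(w_0w_3,e)$, $(w_1,e)$, $(w_2,e)$, $(u'',v'')$ all have size at most $\frac34L+Cr$, which is at most $\frac45L$ for large $L$.
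\end{proof}

\subsection{Approximation by stable lengths}

We first show that $\ell$ is almost midpoint convex on the cosets of $Z$.

\begin{proposition}\label{Convexity}
Let $g\in G$ and $w\in Z$, and put $L:=\ell(gw^{-1})+\ell(gw)$. Then
\[
\ell(g)\leq\tfrac12L+C\log^2(L+2).
\]
\end{proposition}

\begin{proof}
We may assume that $m\geq1$. Consider finite sequences of bigons $(u_i,v_i)$ with weights $\theta_i\in[0,1]$ such that
\begin{equation}\label{Invariant}
u_1u_2\cdots=gw^{-1}\qquad\text{and}\qquad\sum_i\theta_i[u_i^{-1}v_i]=[w].
\end{equation}
The \emph{cost} of such a sequence is $\sum_i\big((1-\theta_i)\ell(u_i)+\theta_i\ell(v_i)\big)$. A bigon is \emph{undecided} if its weight lies in $(0,1)$. We start with the single bigon $(gw^{-1},gw)$ of weight $\frac12$, which has cost $\frac12L$, and repeat the following two operations.

First, replace every undecided bigon of size greater than $L_0$ by the five bigons of Lemma \ref{Subdivision}, each with the old weight. Since $Z$ is central, the vector $[u^{-1}v]$ of the old bigon is the sum of the five new vectors. Hence \eqref{Invariant} is preserved. Each replacement raises the cost by at most $C\log(L+2)$.

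Second, as long as there are more than $m$ undecided bigons, choose a non-trivial linear relation among their vectors $[u_i^{-1}v_i]$. Vary their weights along this relation, in a direction in which the cost does not increase, until one weight reaches $0$ or $1$. This also preserves \eqref{Invariant}.

Every round starts with at most $m$ undecided bigons, so it raises the cost by at most $Cm\log(L+2)$. After $j$ rounds, the undecided bigons have size at most $\max\{L_0,(4/5)^jL\}$. After at most $C\log(L+2)$ rounds, we thus have a sequence of cost at most $\frac12L+C\log^2(L+2)$ with at most $m$ undecided bigons, all of size at most $L_0$.

Let $g'$ be the ordered product in which we take $v_i$ if $\theta_i=1$ and $u_i$ otherwise. Then $\ell(g')$ exceeds the cost by at most $mL_0$. By \eqref{Invariant}, the element $(g')^{-1}g$ lies in $Z$, and its coordinate vector is $\sum_{0<\theta_i<1}\theta_i[u_i^{-1}v_i]$. As $\ell$ is proper, this vector is uniformly bounded. Hence $\ell(g)\leq\ell(g')+C$.
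\end{proof}

\begin{proposition}\label{Stable}
For every $A\geq0$, there exists $C>0$ such that
\[
\ell(g)\leq\tau_\ell(g)+C\log^2(\ell(g)+2)
\]
whenever $\bar g$ is $A$-straight. In particular, this holds for all $g\in Z$.
\end{proposition}

\begin{proof}
By straightness and (H1), the projection of a chain for $g^2$ passes within distance $C\log(\ell(g)+2)$ of $\bar g$. Lemma \ref{Cutting} gives $g^2=u_0u_1$ with $\bar u_0=\bar g$ and
\[
\ell(u_0)+\ell(u_1)\leq\ell(g^2)+C\log(\ell(g)+2).
\]
We have $u_0=gw^{-1}$ and $u_1=gw$ for some $w\in Z$. By Proposition \ref{Convexity},
\[
\ell(g)\leq\tfrac12\ell(g^2)+C\log^2(\ell(g)+2).
\]
Apply this inequality to $g,g^2,g^4,\dots$, all of which have $A$-straight images. We obtain
\[
\ell(g)\leq\tau_\ell(g)+C\sum_{j\geq0}2^{-j}\log^2(2^j\ell(g)+2),
\]
and the sum is at most a constant multiple of $\log^2(\ell(g)+2)$.
\end{proof}

\begin{theorem}\label{UpperBound}
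Let $G$ be a central extension of a hyperbolic group by $\mathbb{Z}^m$, and let $\ell_1,\ell_2$ be proper coarsely geodesic length functions on $G$ with $\tau_{\ell_1}=\tau_{\ell_2}$. Then there exists $C>0$ such that $|\ell_1(g)-\ell_2(g)|\leq C\log^2(\ell_1(g)+2)$ for all $g\in G$.
\end{theorem}

\begin{proof}
Lift the set in Lemma \ref{Straightening} to a finite subset of $G$. Given $g$, choose $f$ in this subset such that the image of $gf$ is $A$-straight. Proposition \ref{Stable} yields
\[
\ell_1(g)\leq\tau_{\ell_1}(gf)+C\log^2(\ell_1(g)+2),
\]
and $\tau_{\ell_1}(gf)=\tau_{\ell_2}(gf)\leq\ell_2(g)+C$. Exchanging $\ell_1$ and $\ell_2$ and using $\ell_2\leq C(\ell_1+1)$ completes the proof.
\end{proof}

\section{Examples}\label{Examples}

It remains to find pairs $(H,P)$ whose closing function is unbounded and sublinear.

\subsection{Fibered hyperbolic 3-manifolds}

Let $\varphi$ be a pseudo-Anosov homeomorphism of a closed orientable surface $\Sigma$ which is affine for a translation structure, with $\varphi^\ast dx=\lambda\,dx$ and $\varphi^\ast dy=\lambda^{-1}dy$ for some $\lambda>1$. For instance, lift a suitable power of a hyperbolic toral automorphism to a double cover branched over two periodic points. After passing to a power, $\varphi$ fixes a regular point $x_0$. By Thurston's theorem \cite{Thurston}, the mapping torus $N$ of a pseudo-Anosov homeomorphism is hyperbolic. It is closed and orientable, and its fundamental group is
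\[
H=\pi_1(\Sigma,x_0)\rtimes\langle t\rangle,\qquad t\gamma t^{-1}=\varphi_\ast(\gamma).
\]

Let $I$ be a short vertical segment through $x_0$ that contains no singular point. The first return map of the horizontal flow to $I$ is an exchange of finitely many intervals. Close up each return arc by joining its endpoints to $x_0$ inside $I$. The resulting homotopy class is constant on each exchanged interval, so we obtain a finite set $P\subseteq\pi_1(\Sigma,x_0)\subseteq H$.

\begin{proposition}\label{LogClosing}
The closing function of $(H,P)$ satisfies $\nu(n)\asymp\log(n+1)$.
\end{proposition}

\begin{proof}
Follow a non-singular horizontal trajectory from $I$ through $n$ returns. This gives a product $w$ of $n$ elements of $P$, represented by a horizontal segment of length at most $Cn$ together with two subsegments of $I$. Inside $N$, push the horizontal segment along the suspension flow for time $k:=\lceil\log_\lambda n\rceil$, in the direction that contracts $dx$. The new loop consists of the two subsegments of $I$, two flow segments of duration $k$, and a horizontal segment of bounded length. By the Milnor--\v{S}varc lemma, $\ell_U(w)\leq C\log(n+1)$. Appending a $U$-word for $w^{-1}$ proves the upper bound.

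For the lower bound, put $\omega(\gamma):=\int_\gamma dx$. Since $\omega\circ\varphi_\ast=\lambda\omega$, the formulas $\gamma.s:=s+\omega(\gamma)$ and $t.s:=\lambda s$ define an action of $H$ on $\mathbb{R}$ by increasing affine maps. Consider a closed word of type $(n,D)$ with $n\geq1$, and let its $j$-th letter act by $s\mapsto\mu_js+b_j$. Evaluating the product at $0$ gives
\[
\sum_j\mu_1\cdots\mu_{j-1}b_j=0.
\]
For the $P$-letters, $\mu_j=1$ and $b_j\geq c:=\min_P\omega>0$. For the $U$-letters, $\mu_j$, $\mu_j^{-1}$ and $|b_j|$ are bounded by a constant $A>1$. Hence
\[
cnA^{-D}\leq DA^{D+1}.
\]
It follows that $D\geq1$ and $\log(n+1)\leq CD$.
\end{proof}

\begin{theorem}\label{HyperbolicExample}
For the closed hyperbolic $3$-manifold $N$ above, the group $G=\pi_1(N)\times\langle z\rangle$ has word length functions $\ell_1=\ell_S$ and $\ell_2=\ell_T$ with $S\subseteq T$ such that
\[
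0\leq\ell_1(g)-\ell_2(g)\leq C\log(\ell_2(g)+2),\qquad
\ell_1(z^n)-\ell_2(z^n)\geq C^{-1}\log n-C
\]
for all $g\in G$, $n\geq1$. The same inequalities hold for the length functions of two smooth Riemannian metrics on $N\times S^1$. In both cases, $\ell_1$ and $\ell_2$ are asymptotic and their difference is unbounded.
\end{theorem}

\begin{proof}
Combine Proposition \ref{LogClosing} with Propositions \ref{WordMetrics} and \ref{Riemannian}.
\end{proof}

\subsection{Non-positively curved cube complexes}

We now describe an operation that raises the exponent of a closing function. Let
\[
R:=\langle x_i,\ i\in\mathbb{Z}\mid[x_i,x_{i+1}]=e\rangle,\qquad
K:=R\rtimes\langle b\rangle,\qquad bx_ib^{-1}=x_{i+3}.
\]
The group $K$ has index $3$ in the second hydra group of Dison and Riley \cite{DR}. It has the finite presentation
\[
K=\langle x_0,x_1,x_2,x_3,b\mid[x_0,x_1],\ [x_1,x_2],\ [x_2,x_3],\ bx_0b^{-1}x_3^{-1}\rangle.
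\]
The presentation complex is a square complex whose vertex link has no cycle of length less than $4$, so it is non-positively curved. Put $a_i:=x_i^{-1}x_{i+1}$ for $i=0,1,2$. Then $a_0^ka_1^ka_2^kb=x_0^{-k}bx_0^k$, and hence
\begin{equation}\label{Rectangle}
(a_0^ka_1^ka_2^kb)^j\,x_0^{-k}b^{-j}x_0^k=e\qquad\text{for all }j,k\geq0.
\end{equation}

Given a pair $(H,P)$, take three copies $H^{(0)},H^{(1)},H^{(2)}$ of $H$ and define
\[
H':=(H^{(0)}\ast H^{(1)}\ast H^{(2)})\times K,\qquad
P':=\{(p^{(i)},a_i)\mid p\in P,\ i=0,1,2\}.
\]
We call $i$ the \emph{color} of $(p^{(i)},a_i)$. As the generating set $U'$ of $H'$, we use the three copies of $U$ together with $x_0^{\pm1},\dots,x_3^{\pm1},b^{\pm1}$.

\begin{proposition}\label{Amplification}
If the closing function $\nu$ of $(H,P)$ satisfies $\nu(n)\asymp n^\theta$ with $0\leq\theta<1$, then the closing function $\nu'$ of $(H',P')$ satisfies $\nu'(n)\asymp n^{1/(2-\theta)}$.
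\end{proposition}

The proof uses a simple combinatorial observation. Two disjoint subsets of $\{1,\dots,n\}$ \emph{cross} if there are $i<j<k<l$ with $i,k$ in one of them and $j,l$ in the other. Suppose that $\{1,\dots,n\}$ is partitioned into intervals, called \emph{windows}. A window is \emph{inner} for a subset if the subset has elements before, in, and after that window.

\begin{lemma}\label{Windows}
In a family of pairwise disjoint and non-crossing subsets, each window is inner for at most one member.
\end{lemma}

\begin{proof}
Suppose that a window is inner for both $Q$ and $Q'$. Choose $j\in Q$ and $k\in Q'$ in it, say with $j<k$. There are $i\in Q'$ before the window and $l\in Q$ after it, so $Q$ and $Q'$ cross.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Amplification}]
\emph{Step 1: The upper bound.} Put $k:=\lceil n^{1/(2-\theta)}\rceil$ and $j:=\lfloor n/(3k)\rfloor$. Copying a closed word of type $(k,\nu(k))$ in color $i$ gives a word with $k$ letters from $P'$ and $\nu(k)$ letters from $U'$ that represents $(e,a_i^k)$. Substitute these words into \eqref{Rectangle}. Then append the missing $n-3jk<3k$ letters from $P'$, each followed by a $U'$-word for its inverse. This shows that
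\[
\nu'(n)\leq3j\nu(k)+2j+Ck\leq C(nk^{\theta-1}+k)\leq Ck.
\]

For the lower bound, fix a closed word of type $(n,D)$ for $(H',P')$ with $n\geq1$. Number its $P'$-letters by $1,\dots,n$ in their order of appearance. We examine the projections to the two direct factors separately.\\

\emph{Step 2: The projection to $K$.} Move all letters $b^{\pm1}$ to the right, where they cancel. This leaves a word in the $x_h^{\pm1}$ that is trivial in $R$. Each $U'$-letter contributes at most one symbol. Each $P'$-letter contributes two consecutive symbols $x_h^{-1}x_{h+1}$. We call $h$ its \emph{level}; it is congruent to the color modulo $3$.

A non-empty trivial word in a right-angled Artin group contains two mutually inverse symbols such that all symbols between them belong to adjacent generators of the defining graph (see \cite{Servatius}). By deleting such pairs successively, we match all symbols into inverse pairs. A pair of $x_h$-symbols can cross a pair of $x_{h'}$-symbols only if $|h-h'|=1$.

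Link a $P'$-letter of level $h$ to one of level $h+1$ if the symbol $x_{h+1}$ of the first is matched with the symbol $x_{h+1}^{-1}$ of the second. The links partition the $P'$-letters into paths, called \emph{threads}, along which the level increases by one at each step. The final symbol of a thread is matched with a symbol coming from a $U'$-letter. There are thus at most $D$ threads. In particular, $D\geq1$. We may assume that $n\geq16D$, since otherwise the desired bound is immediate.

Divide each thread into consecutive triples, leaving over at most two letters. This gives at least $(n-2D)/3$ disjoint triples, each containing all three colors. Two triples $Q,Q'$ of the same thread do not cross. Indeed, if they did, some link of $Q'$ would have exactly one endpoint between two suitable elements of $Q$, and then some link of $Q$ would cross that link. This is impossible, because the indices of the corresponding generators differ by at least $2$.

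Now partition $\{1,\dots,n\}$ into $W:=\lceil n/(12D)\rceil$ windows of length at most $12D$. A triple that meets three windows has an inner window. By Lemma \ref{Windows}, each thread contains at most $W$ such triples. Consequently, at least
\[
\frac{n-2D}{3}-DW\geq\frac n4-2D\geq\frac n8
\]
triples have two letters in a common window. We have found at least $n/8$ disjoint pairs of letters such that the two letters of each pair have different colors and lie in the same window.\\

\emph{Step 3: The projection to the free product.} In a non-empty word that is trivial in a free product, some maximal block of letters from a single factor is trivial. By deleting such blocks successively, we partition the projected word into pairwise non-crossing classes. Each class lies in one factor and, read in order, is a closed word for $(H,P)$. Let $(n_Q,D_Q)$ be the type of the class $Q$. Then $\sum_QD_Q\leq D$, and $D_Q\geq c\,n_Q^\theta$ whenever $n_Q\geq1$.

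Identify each class with the set of its $P'$-letters. Call a $P'$-letter \emph{outer} if its window is not inner for its class. Two letters of different colors lie in different classes. If they also lie in the same window, Lemma \ref{Windows} shows that one of them is outer. By Step 2, there are at least $n/8$ outer letters.

The outer letters of a class $Q$ lie in its first or its last window, so their number $m_Q$ is at most $24D$. If $m_Q\geq1$, then
\[
D_Q\geq c\,m_Q^\theta\geq c\,m_Q(24D)^{\theta-1}.
\]
Summing over all classes gives $D\geq\frac c8\,n\,(24D)^{\theta-1}$. Thus $n\leq CD^{2-\theta}$, as required.
\end{proof}

\begin{theorem}\label{CubicalExample}
For every $d\geq2$, there exists a finite non-positively curved cube complex whose fundamental group $G=H_d\times\langle z\rangle$ has generating sets $S\subseteq T$ with
\[
0\leq\ell_S(g)-\ell_T(g)\leq C\ell_T(g)^{1-1/d},\qquad
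\ell_S(z^n)-\ell_T(z^n)\geq C^{-1}n^{1-1/d}
\]
for all $g\in G$, $n\geq1$.
\end{theorem}

\begin{proof}
Start with the Klein bottle group $H_1:=\langle a,r\mid rar^{-1}=a^{-1}\rangle$ and $P_1:=\{a\}$. Since $a$ has infinite order and $a^kra^kr^{-1}=e$ for all $k$, the closing function satisfies $1\leq\nu(n)\leq3$ for $n\geq1$. Define recursively $(H_{d+1},P_{d+1}):=(H_d',P_d')$. The map $\theta\mapsto1/(2-\theta)$ sends $1-1/d$ to $1-1/(d+1)$. By Proposition \ref{Amplification}, the closing function of $(H_d,P_d)$ therefore satisfies $\nu(n)\asymp n^{1-1/d}$, and Proposition \ref{WordMetrics} provides $S$ and $T$.

The groups $H_1$, $K$ and $\mathbb{Z}$ are fundamental groups of finite non-positively curved cube complexes. Wedges at a vertex and direct products of such complexes are again of this kind. Hence $H_d\times\mathbb{Z}$ is the fundamental group of such a complex as well.
\end{proof}

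\end{document}
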